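\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\PT}{$\mathcal{PT}$}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Soliton families in one-dimensional complex potentials\\ without \PT{} symmetry or Wadati structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the one-dimensional nonlinear Schr\"odinger equation, it has been conjectured that a non-real potential supports a continuous family of solitons only if it is parity-time (\PT) symmetric or of Wadati form. This conjecture is shown to be false. For focusing nonlinearity, an infinite-dimensional set of smooth localized complex potentials is constructed which belong to neither class, yet carry an exact soliton at every positive propagation constant. Their linear spectra are all real, and the soliton family emerges from the edge of the continuous spectrum. It is also proved that in a generic localized complex potential, the solitons with positive propagation constants are isolated.
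\end{abstract}

\section{Introduction}

A soliton in a medium with gain and loss must balance the two exactly. This extra requirement usually fixes its propagation constant, so the continuous families of conservative systems break up into isolated solutions. It is therefore natural to ask which complex potentials allow soliton families to survive in the one-dimensional (1D) nonlinear Schr\"odinger (NLS) equation.

The best known answer is parity-time (\PT) symmetry; see \cite{Review} for a review and \cite{Dohnal} for a rigorous theory. Yang \cite{Yang2014} found that without this symmetry, bifurcation of a family from a linear mode requires an infinite sequence of conditions, and he argued that \PT{} symmetry is necessary for soliton families. An exception soon appeared. Tsoy, Allayarov and Abdullaev \cite{Tsoy} observed families in asymmetric potentials of the form introduced by Wadati \cite{Wadati}, and Konotop and Zezyulin \cite{KZ} traced them to a constant of motion of the stationary equation. These families were constructed perturbatively in \cite{NY,Yang2021}. Nixon and Yang \cite{NY} also showed, under a mild assumption, that no other complex potential has such a constant of motion. This led them to conjecture that Wadati potentials are the only non-\PT-symmetric complex potentials with soliton families.

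Later work has supported this conjecture. A third class was proposed by Kominis et al.\ \cite{Kominis} on the basis of first-order Melnikov conditions. However, Zezyulin, Slobodyanyuk and Alfimov \cite{ZSA} found that the expansion for that class generically fails at second order, and their computations indicate that those families are only approximate. A recent study by Chandramouli et al.\ \cite{CCFK} likewise found no families when both \PT{} symmetry and Wadati structure are absent.

In this article, we disprove the conjecture. We prescribe the potential on the left half-line, where it contains a free function, and treat its right half as the unknown. Asking for a soliton at every propagation constant then becomes a nonlinear inverse spectral problem, which we solve exactly. To do so, we write logarithmic derivatives of solutions as Laplace transforms. This idea, and the locality property that comes with it, are adapted from Simon's treatment of the linear inverse problem \cite{Simon}. Matching of half-line solutions was used for given potentials in \cite{KZ,ZSA}.

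\section{Preliminaries}

We study the equation
\begin{equation}
iU_t+U_{xx}-V(x)U+\sigma|U|^2U=0,\qquad \sigma=\pm1 .
\end{equation}
A soliton is a solution $U=e^{i\mu t}u(x)$ with real $\mu$ and $0\ne u\in H^2(\mathbb R)$, so that
\begin{equation}\label{e:u}
u''-Vu-\mu u+\sigma|u|^2u=0 .
\end{equation}
We call $V$ \PT-symmetric if $V^*(x_0+x)=V(x_0-x)$ for some $x_0$, with $*$ denoting the complex conjugate. We call $V$ a Wadati potential if
\begin{equation}\label{e:wadati}
V=c-g^2+ig'
\end{equation}
for a real function $g$ and a real constant $c$.

The free function in our construction is a holomorphic function $f$ on the sector $|\arg(-x)|<3\pi/4$. Let $\omega(t)$ be the supremum of $|f|$ on the arc $|x|=t$ of this sector. We call $f$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $(t^j+t^{-j})\,\omega(t)$ is bounded on $t>0$ for every $j\ge0$;
\item[(A2)] $\re f'$ and $\im f$ are linearly independent on the negative real axis.
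\end{itemize}
Explicit admissible functions are given in Sec.~\ref{sec:example}. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\sigma=1$ and let $f$ be admissible. Fix an integer $N\ge2$ and a real $\xi$ such that $A\equiv e^{-2\xi}\le2^{-N-4}$. For every sufficiently small $\epsilon>0$ there is a potential $V\in C^\infty(\mathbb R)$ with these properties.
\begin{itemize}
\item[(a)] $V=\epsilon f'+\epsilon^2f^2$ for $x<0$, and $|V^{(j)}(x)|\le C_j\epsilon(1+|x|)^{-N-1-j}$ for all $x$ and $j\ge0$.
\item[(b)] For every $\mu>0$, Eq.~\eqref{e:u} has a soliton
\begin{equation}\label{e:shape}
u(x;\mu)=\sqrt{2\mu}\,\sech(\sqrt\mu\,x+\xi)\,[1+O(\epsilon)],
\end{equation}
where the $O(\epsilon)$ bound is uniform in $x$ and $\mu$. The map $\mu\mapsto u$ is continuous into $H^2(\mathbb R)$.
\item[(c)] The spectrum of $d^2/dx^2-V$ is $(-\infty,0]$. As $\mu\to0$, $u/\sqrt\mu$ converges locally uniformly to a nonzero bounded linear mode at the edge of this spectrum.
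\item[(d)] $V$ is not real, not \PT-symmetric, and not a Wadati potential.
\end{itemize}
\end{theorem}

We now fix notation. Put $\kappa=\sqrt\mu$. Let $E$ be the space of complex functions on $(0,\infty)$ with finite norm $\|v\|=\int_0^\infty(1+x)^N|v|\,dx$, and define
\begin{equation}
\hat v(\kappa)=\int_0^\infty e^{-2\kappa x}v(x)\,dx,\qquad (S_\lambda v)(x)=\lambda^2v(\lambda x).
\end{equation}
The transform of $S_\lambda v$ is $\lambda\hat v(\kappa/\lambda)$. Multiplication by the indicator function of $[0,L)$ is denoted by $P_L$. Constants may depend on $f$, $N$ and $\xi$, but not on $\epsilon$, $\kappa$ or $x$.

On each half-line we will find decaying solutions whose boundary values have the form
\begin{equation}\label{e:bc}
u(0)=\sqrt2\,\kappa\sech\xi,\qquad \frac{u'(0)}{u(0)}=-\kappa\tanh\xi+\hat d(\kappa)\qquad(\kappa>0)
\end{equation}
with $d\in E$. If both half-lines give the same $d$, then the solutions match for all $\kappa$ at once.

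\section{Decaying solutions on the left half-line}\label{sec:left}

In this section, we show that the prescribed left half of the potential produces boundary values of the form \eqref{e:bc}.

\begin{lemma}\label{l:left}
Let $V=\epsilon f'+\epsilon^2f^2$ on $x<0$, with $\epsilon>0$ small. There is $d\in E$ such that for every $\kappa>0$, Eq.~\eqref{e:u} has a solution on $x\le0$ which is continuous in $\kappa$ and satisfies \eqref{e:shape} and \eqref{e:bc}. Moreover:
\begin{itemize}
\item[(i)] $\hat d(0)=0$, $d=\epsilon d_1+O(\epsilon^2)$ in $E$, and $\|P_Ld\|\le C_j\epsilon L^j$ for all $j\ge0$;
\item[(ii)] $\lambda\mapsto S_\lambda d$ extends to a holomorphic $E$-valued function on $|\lambda-1|<1/4$, bounded by $C\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Put $s=\kappa x$, $u'/u=\epsilon f+\kappa z$ and $|u|^2=2\kappa^2\rho$. With $\tilde z=z^*$, Eq.~\eqref{e:u} becomes
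\begin{equation}\label{e:Z}
z_s=1-2\rho-z^2-2Wz,\quad
\tilde z_s=1-2\rho-\tilde z^2-2\widetilde W\tilde z,\quad
\rho_s=(z+\tilde z+W+\widetilde W)\rho,
\end{equation}
where
\[
W=\epsilon\kappa^{-1}f(s/\kappa),\qquad \widetilde W=\epsilon\kappa^{-1}\tilde f(s/\kappa),\qquad \tilde f(x)\equiv f(x^*)^* .
\]
We now keep $s\le0$ real, treat $z,\tilde z,\rho$ as independent complex unknowns, and let $\epsilon$ and $\kappa$ be complex with $|\arg\kappa|<3\pi/4$. By (A1), $W$ and $\widetilde W$ are holomorphic in $(\epsilon,\kappa)$ with values in $L^1(-\infty,0)$. Their norms are at most $|\epsilon|\int_0^\infty\omega\,dt$, whatever the value of $\kappa$.

At $\epsilon=0$, a solution is $z=\tilde z=z_0\equiv-\tanh(s+\xi)$, $\rho=\rho_0\equiv\sech^2(s+\xi)$. We set
\[
z=z_0+\eta,\quad \tilde z=z_0+\tilde\eta,\quad \rho=\rho_0e^r,\quad
r(s)=-\int_s^0(\eta+\tilde\eta+W+\widetilde W)\,ds' .
\]
Since $\rho_{0,s}=2z_0\rho_0$, system \eqref{e:Z} holds if
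\begin{equation}\label{e:eta}
\eta+R\left[2\rho_0(e^r-1)+\eta^2+2W(z_0+\eta)\right]=0,\qquad
RF\equiv\frac1{\rho_0(s)}\int_{-\infty}^s\rho_0F\,ds',
\end{equation}
and if the same equation holds with $\tilde\eta,\widetilde W$ in place of $\eta,W$. Let $Y$ be the space of bounded, continuous, integrable functions on $s\le0$, with the sum of the $L^1$ and supremum norms. The kernel of $R$ is at most $Ce^{-2(s-s')}$, so $R$ is bounded from $L^1$ to $Y$. Hence the left sides of the two equations define a holomorphic map $Y^2\times(L^1)^2\to Y^2$.

The derivative of this map in $(\eta,\tilde\eta)$ at the origin is
\[
(\eta,\tilde\eta)\mapsto\left(\eta+2R[\rho_0r],\ \tilde\eta+2R[\rho_0r]\right),\qquad r=-\int_s^0(\eta+\tilde\eta)\,ds' .
\]
It is a compact perturbation of the identity, because $R[\rho_0r]$ and its derivative are bounded by $Ce^{2s}\sup|r|$. In its kernel we have $\eta=\tilde\eta=r_s/2$ and $(\rho_0r_s)_s=-4\rho_0^2r$. The function $z_0$ solves this last equation too. The Wronskian $\rho_0(r_sz_0-rz_{0,s})$ is constant and vanishes at $-\infty$, so $r$ is a multiple of $z_0$. As $r(0)=0$ and $z_0(0)\ne0$, we get $r=0$. Thus the derivative is invertible.

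The implicit function theorem now gives a solution $(\eta,\tilde\eta)=O(\epsilon)$ in $Y^2$, holomorphic in $(\epsilon,\kappa)$, for $|\epsilon|$ below a bound independent of $\kappa$. For real $\epsilon$ and $\kappa>0$, local uniqueness gives $\tilde\eta=\eta^*$. Then
\begin{equation}\label{e:uleft}
u=\sqrt2\,\kappa\sech(\kappa x+\xi)\exp\int_0^{\kappa x}(W+\eta)\,ds
\end{equation}
solves Eq.~\eqref{e:u} and obeys \eqref{e:shape}. It satisfies \eqref{e:bc} with $D(\kappa)\equiv\kappa\eta(0)$ in place of $\hat d(\kappa)$. It remains to show that $D$ is a Laplace transform.

\emph{Step 2: large $\kappa$.} Write $Z=(z,\tilde z,\rho)$, and let $Z_s=G(Z)$ be system \eqref{e:Z} at $\epsilon=0$. That system conserves the usual flux and energy,
\[
I(Z)=\big(\rho(z-\tilde z),\ \rho(z\tilde z-1+\rho)\big).
\]
Along our solution, therefore, $|I_s|\le C(|W|+|\widetilde W|)e^{2s}$. Since $I\to0$ as $s\to-\infty$,
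\begin{equation}\label{e:I}
|I(Z(s))|\le C|\epsilon|\int_{|s/\kappa|}^\infty\omega(t)e^{-2|\kappa|t}\,dt .
\end{equation}
At $s=0$ we have $I=\rho_0\,\big(\eta-\tilde\eta,\ z_0(\eta+\tilde\eta)+\eta\tilde\eta\big)$, so $|\eta(0)|\le C|I(Z(0))|$. By (A1), $\eta(0)=O(|\kappa|^{-j})$ for every $j$ as $\kappa\to\infty$. Cauchy's estimates give the same decay for all its $\kappa$-derivatives in $|\arg\kappa|\le2\pi/3$.

\emph{Step 3: small $\kappa$.} Let $\kappa=ke^{i\theta}$ with $0<k\le1$ and $|\theta|\le2\pi/3$. In the variable $t=s/k$, system \eqref{e:Z} reads
\begin{equation}\label{e:Zt}
Z_t=kG(Z)+\epsilon B(t)Z .
\end{equation}
The entries of the diagonal matrix $B$ are linear combinations of $e^{-i\theta}f(te^{-i\theta})$ and $e^{-i\theta}\tilde f(te^{-i\theta})$. Thus $B$ is independent of $k$, and it decays with all its derivatives faster than any power of $|t|$, uniformly in $\theta$.

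For small $q\in\mathbb C^2$, let $Z(t;k,q)$ solve \eqref{e:Zt} with initial value $(z_0(0)+q_1,\,z_0(0)+q_2,\,\rho_0(0))$ at $t=0$. By Gronwall's inequality, it exists on $-1/k\le t\le0$ and stays within $C(|q|+|\epsilon|)$ of the unperturbed solution. On that interval,
\[
|\partial_k^j\partial_q^\gamma Z|\le C_{j\gamma}(1+|t|)^j .
\]
This follows by induction on the order. Each derivative solves a linear equation with matrix $kG'(Z)+\epsilon B$, whose norm has a bounded integral, and with forcing $O\big(k(1+|t|)^j+j(1+|t|)^{j-1}\big)$. Consequently, by the decay of $B$, every derivative of
\[
\Psi(k,q)\equiv I(Z(-1/k;k,q))=I(Z(0;k,q))-\epsilon\int_{-1/k}^0I'(Z)BZ\,dt
\]
is bounded, uniformly in $k$ and $\theta$. Also, $\det\partial_q\Psi=2\rho_0(0)^2z_0(0)+O(|q|+|\epsilon|)$ stays away from zero.

For the solution of Step 1, $q(k)=(\eta(0),\tilde\eta(0))$ satisfies $\Psi(k,q(k))=I(Z)|_{s=-1}$. The right side is holomorphic in $\kappa$, and by \eqref{e:I} it is $O(|\kappa|^j)$ for every $j$. Hence all its $k$-derivatives are bounded. Differentiating this identity repeatedly shows that all derivatives of $q(k)$ are bounded as well.

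\emph{Step 4: inversion of the transform.} Steps 2 and 3 bound $(1+|\kappa|)^jD^{(n)}(\kappa)$ uniformly on a disk of complex $\epsilon$. Since $D=0$ at $\epsilon=0$, the Schwarz lemma gives
\begin{equation}\label{e:D}
|D^{(n)}(\kappa)|\le C_{nj}|\epsilon|(1+|\kappa|)^{-j},\qquad|\arg\kappa|\le2\pi/3,
\end{equation}
for all $n$ and $j$. So $D$ is holomorphic in $\re\kappa>0$, is smooth and rapidly decreasing on the closed half-plane, and vanishes at $\kappa=0$. Then
\[
d(x)=\frac1\pi\int_{-\infty}^\infty D(iy)e^{2iyx}\,dy
\]
is a Schwartz function with seminorms $O(\epsilon)$, and it is holomorphic in $\epsilon$. Closing the contour to the right shows that $d=0$ for $x<0$. Thus $\hat d=D$, and (i) follows. If $|\lambda-1|<1/4$, then $|\arg\lambda|<\pi/6$, so by \eqref{e:D} the same formula applies to $\lambda D(\kappa/\lambda)$. This gives (ii).
\end{proof}

\section{Construction of the potential on the right half-line}\label{sec:right}

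In this section, we find a potential on $x>0$ that produces the same function $d$. This is possible because the peak of the soliton \eqref{e:shape} lies in $x<0$ for every $\mu$. The right half-line contains only its tail, where the relative strength of the nonlinearity is of order $A$. Here $E$ is regarded as a real Banach space.

\begin{lemma}\label{l:right}
There is a real-analytic map $\F$ from a neighborhood of $0$ in $E$ into $E$, with $\F(0)=0$, such that the following hold for all sufficiently small $V\in E$.
\begin{itemize}
\item[(i)] For every $\kappa>0$, Eq.~\eqref{e:u} has a solution $u=\sqrt2\,\kappa\sech(\kappa x+\xi)[1+O(\|V\|)]$ on $x\ge0$, which is continuous in $\kappa$ and satisfies \eqref{e:bc} with $d=\F(V)$.
\item[(ii)] $P_L\F(V)=P_L\F(P_LV)$ for all $L>0$.
\item[(iii)] $\F(S_\lambda V)=S_\lambda\F(V)$ for $1/2\le\lambda\le2$.
\item[(iv)] $\Lambda\equiv\F'(0)$ has a bounded inverse, and $P_L\Lambda^{-1}=P_L\Lambda^{-1}P_L$.
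\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: new variables.} Write $V=V_1+iV_2$. For real functions $\alpha$, $\beta$ and $0<a<1$, put
\[
T=\frac{1-a}{1+a},\qquad \rho=1-T^2=\frac{4a}{(1+a)^2},\qquad \zeta=\alpha+i\beta,
\]
and consider, for $\kappa\ge0$, the system
\begin{equation}\label{e:sys}
a'=\Big(\frac{2\alpha}T-2\kappa\Big)a,\qquad
(\rho T\alpha)'=\rho T\left[V_1+\beta^2+(2-T^{-2})\alpha^2\right],\qquad
(\rho\beta)'=\rho V_2,
\end{equation}
with $a(0)=A$. The first equation gives $T'=(\kappa-\alpha/T)\rho$ and $\rho'=2(\alpha-\kappa T)\rho$. The other two then combine into $\zeta'=V+2\kappa T\zeta-\zeta^2-\kappa\rho\alpha/T$, that is,
\begin{equation}\label{e:ric}
(\zeta-\kappa T)'+(\zeta-\kappa T)^2=V+\kappa^2-2\kappa^2\rho .
\end{equation}
Since $T(0)=\tanh\xi$, the function
\begin{equation}\label{e:uright}
u=\sqrt2\,\kappa\sech\xi\,\exp\int_0^x(\zeta-\kappa T)\,dy
\end{equation}
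has $|u|^2=2\kappa^2\rho$. By \eqref{e:ric} it solves Eq.~\eqref{e:u}.

Now set
\[
a=Ae^{-2\kappa x+\phi},\qquad b=\frac{e^\phi}{(1+a)^2},\qquad (\K F)(x)=\int_x^\infty e^{-2\kappa(y-x)}F(y)\,dy .
\]
Then $\rho=4Ae^{-2\kappa x}b$, and \eqref{e:sys} follows from
\begin{equation}\label{e:int}
\begin{gathered}
\alpha=-(bT)^{-1}\K\left[bT\left(V_1+\beta^2+(2-T^{-2})\alpha^2\right)\right],\\
\beta=-b^{-1}\K[bV_2],\qquad \phi=2\int_0^x\frac\alpha T\,dy .
\end{gathered}
\end{equation}
The advantage of these variables is that $\kappa$ enters \eqref{e:int} only through decaying exponentials.

\emph{Step 2: solution for all $\kappa$ at once.} If $F(\kappa)=\int_{[0,\infty)}e^{-2\kappa\tau}d\nu(\tau)$ for a real measure $\nu$, define
\[
|F|_x=\int\Big(1+\frac\tau{1+x}\Big)^Nd|\nu|(\tau),\qquad x\ge0 .
\]
These norms are submultiplicative, dominate $\sup_{\kappa\ge0}|F|$, and are nonincreasing in $x$. Directly from the definition,
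\begin{equation}\label{e:shift}
|e^{-2\kappa x}|_x\le2^N,\qquad (1+x)^N\,|e^{-2\kappa(y-x)}F|_x=(1+y)^N|F|_y\quad(y\ge x).
\end{equation}
By weak-$*$ compactness of measures, a bound on $|F|_x$ is preserved under pointwise limits in $\kappa>0$. So is the property that $\nu$ is supported in a given closed set. Using Riemann sums, we may therefore pass these bounds and support properties through the $y$-integrals below.

Let $X_m$ be the Banach space of continuous functions $F(x,\kappa)$ on $[0,\infty)^2$ that are such transforms for each $x$, with finite norm $\sup_x(1+x)^m|F(x,\cdot)|_x$. Then $X_0$ is a Banach algebra and $X_mX_n\subset X_{m+n}$. By \eqref{e:shift}, the monotonicity in $x$, and $N\ge2$, the maps
\[
\K:X_{2N}\to X_N,\qquad \int_0^x:X_N\to X_0,\qquad (F,v)\mapsto\K[Fv]\in X_N\quad(F\in X_0,\ v\in E\text{ real})
\]
are bounded. The $X_0$-norm of $a$ is at most $\exp(\|\phi\|_{X_0})/16$. Hence $a$, $T^{\pm1}$ and $b^{\pm1}$ are analytic $X_0$-valued functions of small $\phi\in X_0$.

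The right sides of \eqref{e:int} thus define an analytic map from a neighborhood of the origin in $X_N\times X_N\times X_0\times E$ into $X_N\times X_N\times X_0$. This map vanishes at the origin. There, the only nonzero entry of its derivative in $(\alpha,\beta,\phi)$ is the dependence of the $\phi$-equation on $\alpha$. If $\phi$ is given a small weight in the norm, the map is therefore a contraction on a small ball when $V$ is small. We obtain a unique small solution, which is analytic in $V$ and has norm $O(\|V\|)$.

Define $\F(V)$ to be the complex measure whose transform is $\zeta(0,\kappa)$. Both $\phi$ and $\arg u=\int_0^x\beta\,dy$ are uniformly $O(\|V\|)$. So \eqref{e:uright} proves (i), once we know that $\F(V)$ has a density.

\emph{Step 3: locality and scaling.} Fix $L$. Call $F\in X_0$ \emph{remote} if for each $x$ the measure of $F(x,\cdot)$ is supported in $\tau\ge L-x$. Remote functions form a closed ideal, and the three maps of Step 2 send a remote $F$ to a remote function. In addition, $\K[Fv]$ is remote for every $F$ if $P_Lv=0$. Iterate \eqref{e:int} from zero, once with $V$ and once with $P_LV$. By induction, the two sequences differ by remote functions, and so do their limits. At $x=0$ this is (ii).

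If $(\alpha,\beta,\phi)$ solves \eqref{e:int} for $V$, then $(\lambda\alpha,\lambda\beta,\phi)$, evaluated at $(\lambda x,\kappa/\lambda)$, solves it for $S_\lambda V$. For $1/2\le\lambda\le2$ this rescaling changes the norms by a bounded factor. Uniqueness then gives (iii), with $S_\lambda$ acting on measures through their transforms.

By (ii), the total variation of $\F(V)$ on $[0,L)$ is at most $C\|P_LV\|$, so there is no atom at $0$. By (iii) and the continuity of $\lambda\mapsto S_\lambda V$ in $E$, the map $\lambda\mapsto S_\lambda\F(V)$ is continuous in norm. Thus $\F(V)$ is the norm limit of the averages $\delta^{-1}\int_1^{1+\delta}S_\lambda\F(V)\,d\lambda$ as $\delta\to0$. These averages are absolutely continuous on $(0,\infty)$. Hence $\F(V)\in E$.

\emph{Step 4: linearization.} At $V=0$ we have $a=Ae^{-2\kappa x}$, $b=\sum_{n\ge1}n(-a)^{n-1}$ and $bT=\sum_{n\ge1}n^2(-a)^{n-1}$. Let $(\Delta_nv)(x)=v(x/n)/n$, which has transform $\hat v(n\kappa)$. Then \eqref{e:int} gives
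\begin{equation}
\Lambda V=-\frac{(1+A)^3}{1-A}\sum_{n\ge1}n^2(-A)^{n-1}\Delta_nV_1-i(1+A)^2\sum_{n\ge1}n(-A)^{n-1}\Delta_nV_2 .
\end{equation}
Here $\Delta_1$ is the identity and $\|\Delta_n\|\le n^N$. Since $n\le2^{n-1}$,
\[
\sum_{n\ge2}n^{N+2}A^{n-1}\le\sum_{n\ge2}(2^{N+2}A)^{n-1}\le\frac13 .
\]
Both sums in $\Lambda$ can therefore be inverted by Neumann series. Finally, $P_L\Delta_n=P_L\Delta_nP_L$, which completes (iv).
\end{proof}

By the inverse function theorem, $\F$ has a real-analytic inverse near $0$. With $d$ from Lemma~\ref{l:left}, we define the right half of the potential as
\begin{equation}
V_+=\F^{-1}(d).
\end{equation}
So far $V_+$ is only an element of $E$ with norm $O(\epsilon)$. We next show that it is smooth.

\begin{lemma}\label{l:reg}
$V_+$ is real-analytic on $x>0$, all its derivatives (including $V_+$ itself) tend to zero as $x\to0$, and $|V_+^{(j)}(x)|\le C_j\epsilon(1+x)^{-N-1-j}$.
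\end{lemma}

\begin{proof}
Lemma~\ref{l:right}(iii) gives $S_\lambda V_+=\F^{-1}(S_\lambda d)$ for real $\lambda$ near $1$. The map $\F^{-1}$ extends holomorphically to a ball in the complexification of $E$. So by Lemma~\ref{l:left}(ii), $\lambda\mapsto S_\lambda V_+$ extends holomorphically to a fixed disk around $1$, with bound $C\epsilon$. On the function $v(y)=e^{2y}V_+(e^y)$, the operator $S_\lambda$ acts as translation by $\ln\lambda$. Cauchy's estimates thus yield
\[
\int_{-\infty}^\infty|v^{(j)}(y)|\,e^{-y}(1+e^y)^N\,dy\le\epsilon\,C^{j+1}j! .
\]
Since $|v^{(j)}(y)|\le\int_y^{y+1}(|v^{(j)}|+|v^{(j+1)}|)$, the function $v$ is real-analytic, and
\begin{equation}\label{e:crude}
|V_+^{(j)}(x)|\le C_j\epsilon\,x^{-1-j}(1+x)^{-N}.
\end{equation}

To improve this bound near $x=0$, put $Q=\F-\Lambda$, so that $\|Q(V)\|\le C\|V\|^2$. By Lemma~\ref{l:right}(ii) and (iv),
\[
P_LV_+=P_L\Lambda^{-1}P_L\left[d-Q(P_LV_+)\right].
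\]
The quadratic term can be absorbed for small $\epsilon$. Hence $\|P_LV_+\|\le C\|P_Ld\|\le C_n\epsilon L^n$ for every $n$. Now apply the Gagliardo--Nirenberg inequality on $[1,2]$,
\[
\sup|F^{(j)}|\le C_j\|F\|_{L^1}^{1/(j+2)}\|F\|_{C^{j+1}}^{(j+1)/(j+2)},
\]
to $F(x)=V_+(Lx)$ with $L\le1$. The first norm is $O(\epsilon L^n)$ for every $n$, and the second is $O(\epsilon/L)$ by \eqref{e:crude}. Therefore $V_+^{(j)}(x)=O(\epsilon x^n)$ on $0<x\le1$ for all $j$ and $n$.
\end{proof}

\section{Existence of soliton families outside the known classes}

In this section, we join the two halves and prove Theorem~\ref{t:main}. Let $V=\epsilon f'+\epsilon^2f^2$ for $x<0$, $V(0)=0$, and $V=V_+$ for $x>0$.

\subsection{The soliton family}

By (A1) and Cauchy's estimates, all derivatives of $f$ on the negative axis vanish faster than any power at $0$ and at $-\infty$. Together with Lemma~\ref{l:reg}, this gives $V\in C^\infty(\mathbb R)$ and (a).

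For each $\kappa>0$, the solutions \eqref{e:uleft} and \eqref{e:uright} have the same boundary values \eqref{e:bc}. Hence they form an exact solution on the whole line, and it satisfies \eqref{e:shape}. This solution is pointwise continuous in $\mu$. By dominated convergence, $u$ and $|u|^2u$ are continuous in $L^2$, and Eq.~\eqref{e:u} then gives continuity in $H^2$. This proves (b).

\subsection{The linear spectrum}

Let $w=\epsilon f$ for $x<0$ and $w=\zeta(x,0)$ for $x\ge0$. This function is bounded, has $L^1$ norm $O(\epsilon)$, and is continuous because $\zeta(0,0)=\hat d(0)=0$. By \eqref{e:ric} at $\kappa=0$, we have $V=w'+w^2$ on both half-lines. Thus $\psi=\exp\int_0^xw\,dy$ is a bounded solution of $\psi''=V\psi$. Formulae \eqref{e:uleft} and \eqref{e:uright} show that $u/\kappa\to\sqrt2\,\psi\sech\xi$ locally uniformly as $\kappa\to0$.

Since $V$ decays, the spectrum of $d^2/dx^2-V$ consists of $(-\infty,0]$ and possibly eigenvalues $\kappa^2$ with $\re\kappa>0$. We exclude these by the classical small-norm argument for Zakharov--Shabat systems (see \cite{KS}). If $\chi$ is an eigenfunction, the bounded functions $\chi_\pm=\chi\pm(\chi'-w\chi)/\kappa$ satisfy $\chi_\pm'=\pm\kappa\chi_\pm+w\chi_\mp$. Therefore
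\[
\chi_+=-\int_x^\infty e^{-\kappa(y-x)}w\chi_-\,dy,\qquad \chi_-=\int_{-\infty}^xe^{-\kappa(x-y)}w\chi_+\,dy .
\]
When $\|w\|_{L^1}<1$, these equations force $\chi_\pm=0$. This proves (c).

\subsection{Absence of \PT{} symmetry and Wadati structure}

Write $f=f_1+if_2$ on $x<0$. By (A2), $f_2\not\equiv0$. Since $f_2$ decays, also $f_2'\not\equiv0$. Hence $V$ is not real for small $\epsilon$.

Suppose $V$ has the form \eqref{e:wadati} along a sequence $\epsilon\to0$. As $g'=\im V$ is integrable, $g$ has a limit $g_0(\epsilon)$ at $-\infty$, and $c=g_0^2$. On $x<0$ we have $g=g_0+\epsilon f_2+O(\epsilon^2)$, so the relation $\re V=g_0^2-g^2$ becomes
\[
f_1'+O(\epsilon)=-[f_2+O(\epsilon)]\,[2g_0+O(\epsilon)].
\]
Evaluating at a point where $f_2\ne0$ shows that $g_0(\epsilon)$ converges. In the limit, $f_1'$ is a constant multiple of $f_2$, which contradicts (A2).

Suppose next that $V$ is \PT-symmetric along a sequence $\epsilon\to0$. The potential is real-analytic except at $x=0$, where it vanishes to infinite order without vanishing identically nearby. The center of symmetry must therefore be $x_0=0$. Multiplying Eq.~\eqref{e:u} by $u^*$ and integrating gives the power balance
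\begin{equation}\label{e:power}
\int_{-\infty}^\infty\im V\,|u|^2\,dx=0 .
\end{equation}
We divide by $\epsilon$, use that $\im V$ is odd, and let $\epsilon\to0$. By \eqref{e:shape},
\[
\int_0^\infty f_2'(-x)\,H(\kappa x)\,dx=0\quad\text{for all }\kappa>0,\qquad H(y)\equiv\sech^2(\xi-y)-\sech^2(\xi+y).
\]
Multiplying by $\kappa^{p-1}$ with $p>0$ and integrating over $\kappa$, we get
\[
\int_0^\infty f_2'(-x)x^{-p}\,dx\cdot\int_0^\infty H(y)y^{p-1}\,dy=0 .
\]
The second factor is positive, because $H>0$ on $y>0$. So the first factor, which is an entire function of $p$, vanishes identically. Uniqueness of the Mellin transform gives $f_2'\equiv0$, a contradiction. This proves (d) and completes the proof of Theorem~\ref{t:main}.

\section{Non-existence of soliton families in generic potentials}

Although the necessity conjectures fail, the expectation in \cite{Yang2014} that families are exceptional is correct. In this section, we confirm it by a standard transversality argument, which covers solitons of any amplitude.

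\begin{theorem}\label{t:gen}
Let $\sigma=\pm1$. Let $\mathcal V$ be a separable Banach space of complex potentials that contains $C_c^\infty(\mathbb R;\mathbb C)$ and embeds continuously in the space of continuous functions vanishing at infinity. For all $V$ in a residual subset of $\mathcal V$, every soliton $(u,\mu)$ with $\mu>0$ is isolated in $H^2\times\mathbb R$, up to a constant phase.
\end{theorem}

\begin{proof}
We use the parametric form of the Sard--Smale theorem \cite{Smale}. Suppose a smooth map $\Phi(y,V)$ on an open subset of a product of separable Banach spaces has $0$ as a regular value, and $\partial_y\Phi$ is Fredholm. Then $0$ is a regular value of $\Phi(\cdot,V)$ for a residual set of $V$.

Let $\Phi\in L^2$ be the left side of Eq.~\eqref{e:u}, with $y=(u,\mu)\in(H^2\setminus\{0\})\times(0,\infty)$ and all spaces taken over $\mathbb R$. The operator $\partial_u\Phi$ is a compact perturbation of the isomorphism $d^2/dx^2-\mu$, so $\partial_y\Phi$ is Fredholm of index one. A soliton has only isolated zeros, so at a soliton the map $\partial_V\Phi:v\mapsto-uv$ has dense range. The range of the full derivative is then closed and dense, and $0$ is a regular value.

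For a residual set of $V$, the solitons thus form a one-dimensional manifold. Each phase circle $\{(e^{i\theta}u,\mu)\}$ is a compact one-dimensional submanifold of it, and hence an entire connected component.
\end{proof}

\section{An example}\label{sec:example}

In this section, we illustrate Theorem~\ref{t:main} with
\begin{equation}\label{e:ex}
f(x)=(1+i)\exp\left(-\sqrt{-x}-\frac1{\sqrt{-x}}\right).
\end{equation}
Condition (A1) holds because $\re(-x)^{\pm1/2}\ge|x|^{\pm1/2}\cos(3\pi/8)$ in the sector. Condition (A2) holds because $f'/f$ is not constant. Multiplying $f$ by any nonzero real polynomial preserves both conditions, so the theorem yields an infinite-dimensional set of potentials.

For \eqref{e:ex}, the leading term of the right half can be described explicitly. Lemmas~\ref{l:left} and \ref{l:right} give $V_+=\epsilon(v_1+iv_2)+O(\epsilon^2)$ in $E$, and $v_1,v_2$ inherit the infinite-order vanishing at $x=0$. Besides \eqref{e:power}, every soliton satisfies $\re\int Vu\,(u^*)'\,dx=0$. At first order in $\epsilon$, these two identities are the Melnikov conditions of \cite{Kominis}, taken at the $\mu$-dependent center $x=-\xi/\kappa$. Their Mellin transforms in $\kappa$ give, for $p>1$,
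\begin{equation}\label{e:mellin}
\int_0^\infty v_1x^{-p}dx=-4pK_{2p}(2)\,\frac{M_-(p-1)}{M_+(p-1)},\qquad
\int_0^\infty v_2x^{-p}dx=4pK_{2p}(2)\,\frac{M_-(p)}{M_+(p)} .
\end{equation}
Here $M_\pm(p)=\int_0^\infty y^{p-1}\sech^2(\xi\pm y)\,dy$, $K_\nu$ is the modified Bessel function of the second kind, and we have used $\int_0^\infty f'(-x)x^{-p}dx=-4(1+i)pK_{2p}(2)$.

If we formally put $\xi=0$, then $M_-=M_+$, and \eqref{e:mellin} reduces to the \PT{} reflection of the left half. For the values of $\xi$ in Theorem~\ref{t:main}, that reflection is replaced by a nonlocal relation between the two halves.

\section{Summary and discussion}

In this article, we have constructed smooth localized complex potentials that are neither \PT-symmetric nor of Wadati form, and in which the focusing 1D NLS equation has a soliton for every $\mu>0$. By \eqref{e:shape}, the power of these solitons is $4\sqrt\mu\,[1+O(\epsilon)]$, so every positive power occurs. Thus the two known mechanisms do not account for all soliton families, and the conjecture of \cite{NY} is false. The solutions are exact at fixed $\epsilon$, unlike the approximate families examined in \cite{ZSA}. Theorem~\ref{t:gen} shows that potentials with families are nonetheless exceptional, which is consistent with their absence from the non-\PT, non-Wadati examples computed in \cite{ZSA,CCFK}.

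Several questions remain open. Our potentials are weak, and their families emerge from the edge of the continuous spectrum. We have not settled whether a potential outside the known classes can have a family that bifurcates from a discrete eigenvalue, or a family under defocusing nonlinearity. Our potentials can be made to decay at any prescribed algebraic rate, and they are analytic except at one point. The conjecture might still hold for potentials that decay exponentially or are analytic everywhere. The stability of the new solitons has not been studied here.

\end{document}
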